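# Dynamic (Δ+1)-Edge-Colouring of Graphs with No Almost Δ-Regular Subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vizing's theorem gives every simple graph of maximum degree $\Delta$ a $(\Delta+1)$-edge-colouring. Under edge insertions and deletions, this bound has so far been maintained in sub-polynomial time only for small $\Delta$. We maintain it for every $\Delta$, provided that no subgraph has average degree above $(1-\varepsilon)\Delta$. The expected amortised update time is
$$2^{O(\log^{2/3}n+\sqrt{\log n\cdot\log(1/\varepsilon)})},$$
which is $n^{o(1)}$ whenever $\varepsilon^{-1}=n^{o(1)}$. The algorithm is Las Vegas and works against an adaptive adversary.

The number of colours in $(1+\varepsilon)\Delta$-edge-colouring is recovered as a special case. For graphs of arboricity $\alpha\le(1-\varepsilon)\Delta/2$, the result lowers the number of colours from $\Delta+O(\alpha)$ [Bhattacharya, Costa, Panski, Solomon SWAT'24; Christiansen, Rotenberg, Vlieghe SWAT'24] to $\Delta+1$. The main tool is a way to maintain almost all colour classes as matchings that cover every vertex of maximum degree, while the remaining edges change very little.

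## 1 Introduction & Related Work

A *proper $k$-edge-colouring* of a simple graph $G$ assigns one of $k$ colours to each edge so that adjacent edges get different colours. A graph of maximum degree $\Delta$ needs at least $\Delta$ colours, and Vizing [Viz64] proved that $\Delta+1$ suffice. The central open problem in dynamic edge-colouring is whether Vizing's bound can be maintained in sub-polynomial time per edge insertion or deletion (see [GP26]).

Vizing's argument handles an insertion in $\tilde O(n)$ time. Multi-step Vizing chains give $\operatorname{poly}(\Delta,\log n)$ time [Chr23, BD23], and also $\tilde O(\Delta^2+\sqrt{\Delta n})$ time [BCSZ25]. None of these bounds is sub-polynomial when $\Delta=n^{\Omega(1)}$. Fast algorithms for large $\Delta$ spend extra colours, in one of two ways.

* **They use $(1+\varepsilon)\Delta$ colours.** With randomisation, polylogarithmic and even constant update times are known [DHZ19, Chr23, BCPS24a, GP26]. Christiansen [Chr26], whose work is our starting point, gave a deterministic algorithm with update time $n^{o(1)}$.
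* **They use $\Delta+O(\alpha)$ colours**, where $\alpha$ is the arboricity. This is possible in polylogarithmic time [BCPS24b, CRV24].

In both cases *every* vertex is given many spare colours. We show that it is enough to have spare colours *on average*. Let $\operatorname{mad}(G)$ be the largest average degree of a subgraph of $G$. It is at most $\Delta$ and at most $2\alpha$.

**Theorem 1.1 (Informal).** *Let $\varepsilon^{-1}=n^{o(1)}$, and let $G$ be a dynamic graph with maximum degree at most $\Delta$ and $\operatorname{mad}(G)\le(1-\varepsilon)\Delta$. A proper $(\Delta+1)$-edge-colouring of $G$ can be maintained in $n^{o(1)}$ expected amortised time per update, against an adaptive adversary.*

This does not settle the open problem in full. It leaves the graphs containing a subgraph of average degree $(1-n^{-\Omega(1)})\Delta$, and in particular the regular graphs. Also, unlike that of [Chr26], our algorithm uses randomness.

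### 1.1 Main technical challenges

Fast algorithms for large $\Delta$ usually split the graph into parts of small degree, or work inside a small random palette. The first method wastes at least one colour per part. The second needs each vertex to have a spare colour in the palette. We can afford one spare colour in total.

Consequently, a vertex of degree $\Delta$ must see all colours but one. Our hypothesis gives such a vertex no direct help, since the nearest vertex of smaller degree may be at distance $\Omega(\varepsilon^{-1}\log(n/\Delta))$. When $\operatorname{mad}(G)$ is close to $\Delta$, the layered recolouring of [BCPS24b, CRV24] does not apply either.

It is natural to colour most of the graph exactly and recurse on the rest. The difficulty is that recourse multiplies along the recursion. A level that divides the degree by $K$ must pass on only $K^{o(1)}$ changes per update. The usual methods for colouring all but a $1/K$ fraction of the edges make $\operatorname{poly}(K)$ changes.

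### 1.2 Further Related Work

The greedy bound of $2\Delta-1$ colours can be maintained deterministically in $O(\log\Delta)$ time [BCHN18]. In the static setting, a $(\Delta+1)$-edge-colouring can be computed in randomised near-linear time [ABB+25] and in deterministic almost-linear time [ABB+26].

Chang et al. [CHL+18] showed that extending an arbitrary partial $(\Delta+1)$-edge-colouring by one edge can require $\Omega(\Delta\log(n/\Delta))$ recolourings. Recourse has also been studied on its own, for large palettes and low arboricity [SK26] and for forests [KNS26].

We build on several known ideas.

* The use of a shallow recursion whose recourse is much smaller than its degree reduction comes from [Chr26].
* Truncating two-coloured paths and counting where they can lead goes back to [DHZ19, Ber22].
* Setting aside a small random structure to repair leftovers is the absorption method [RRS06].
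* Random alternating walks were used for matchings in [GKK10].
* Our treatment of adaptivity combines local resampling [MT10, HV15, HMR+26] with a union bound over update sequences, as in [BJWY20].

### 1.3 Results

Our main theorem is the following.

**Theorem 1.2.** *Let $k\in\mathbb N$ and $0<\varepsilon\le 1/2$ be given. Let $G$ be an initially empty dynamic graph on $n$ vertices that always has maximum degree at most $k$ and satisfies $\operatorname{mad}(G)\le(1-\varepsilon)k$. There is a Las Vegas algorithm that explicitly maintains a proper $(k+1)$-edge-colouring of $G$. Against an adaptive adversary, its expected amortised update time is*
$$2^{O(\log^{2/3}n+\sqrt{\log n\cdot\log(1/\varepsilon)})}.$$

Suitable choices of $k$ give the following.

**Corollary 1.3.** *Let $\Delta$ be a known bound on the maximum degree. With the update time above, we can maintain:*

1. *$\Delta+1$ colours, if the arboricity is at most $(1-\varepsilon)\Delta/2$;*
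2. *$\Delta+1$ colours, if $G$ is bipartite and one side has maximum degree at most $(1-2\varepsilon)\Delta$;*
3. *$\max\{\Delta,\lceil \mu/(1-\varepsilon)\rceil\}+1$ colours in any graph, given a bound $\mu$ on $\operatorname{mad}(G)$.*

For item 2, note that a bipartite graph whose sides have maximum degrees $a$ and $b$ has $\operatorname{mad}\le 2ab/(a+b)$. Item 3 with $\mu=\Delta$ is $(1+O(\varepsilon))\Delta$-edge-colouring. Theorem 1.2 also gives update time $n^{O(\sqrt c)}$ for $\varepsilon=n^{-c}$, which is sub-linear when $c$ is a small constant.

To state our main tool, define $K$, $r$ and $\ell$ by
$$\log K=\big\lceil100\big(\log^{2/3}n+\sqrt{\log n\cdot\log(1/\varepsilon)}\big)\big\rceil,\qquad r=\Big\lceil \frac{6\log n}{\log K}\Big\rceil,\qquad \ell=\Big\lceil \frac{200\log n}{\varepsilon^2}\Big\rceil .$$
A *$(k,\gamma)$-graph* is an oriented simple graph with maximum degree at most $k$ and maximum in-degree at most $(1-\gamma)k/2$.

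**Theorem 1.4.** *Let $K^{40}\le k\le 2n$ and $\varepsilon/4\le\gamma\le1/2$. Let $G$ be an initially empty $(k,\gamma)$-graph on $n$ vertices, updated in batches. For some integer $k'\le 2k/K$, we can maintain a proper partial $(k-k')$-edge-colouring of $G$ whose uncoloured edges form a $(k',\gamma-4/K)$-graph.*

*Suppose the first $T$ batches contain $N$ edge updates. Then the graph of uncoloured edges undergoes $O(5^r\ell)\cdot(N+K^{O(1)}H)$ updates, and the expected time is $K^{O(1)}\,\mathbb E[N+H]$. Here $H=H_1+H_2$ measures resampling work. For every fixed sequence of $T$ batches, every integer $s\ge1$ and $i\in\{1,2\}$,*
$$\Pr[H_i\ge s]\le 2^Tn^{-10s}.$$

## 2 Informal Overview

### 2.1 The overall approach

We first orient $G$ so that all in-degrees are noticeably below $k/2$. This certifies the bound on $\operatorname{mad}(G)$ by local conditions, which random subgraphs inherit.

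We then apply Theorem 1.4 repeatedly. Each round lowers the degree bound by exactly the number of colours it uses. Once the degree is $K^{O(1)}$, multi-step Vizing chains colour the rest. Only this last step uses the spare colour.

Within a round, the colours are divided into groups of size $K^{O(1)}$, and the edges are spread randomly over the groups. In each group, most vertices are *main* and a few are held in *reserve*. A few of the reserve vertices are *ports*. The edges are placed so that every group receives a bipartite graph.

### 2.2 Colouring with few visible changes

The edges between main vertices can cover almost all of the colours these vertices need. Any missing colour is supplied by a *link*, which is an edge to a port.

The next round only sees which edges are uncoloured. Swapping two colours along a path is invisible to it, except at the two ends. We may therefore use paths of length $K^{O(1)}$ freely.

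We give each defect a class, and we replace it by at most four defects of the next lower class whenever we can. When no such move exists, each class has $K$ times the weight of the class above it. So $r$ classes suffice, and an update causes $O(5^r)$ visible changes.

### 2.3 Completing the colour classes

The reserve vertices still have to be covered. Each colour gets its own small graph on them, from which the ports already covered by links are removed.

This graph inherits the orientation, so its spectral radius is noticeably below its degree. A random alternating walk therefore reaches a vertex with room to spare within $\ell$ steps. This is where the hypothesis on $\operatorname{mad}(G)$ is needed.

### 2.4 Adaptive adversaries

All we need from the random choices is a list of local degree conditions, and we resample whenever one fails. A resampling causes $K^{O(1)}$ changes. This would be too expensive if it happened once per update *of a round*.

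However, the adversary supplies only $O(\log n)$ bits per update of $G$, and failures are very unlikely. Hence every round resamples only $O(1)$ times per update *of $G$*, however many updates the earlier rounds generate.

### 2.5 Outline of the paper

Section 3 fixes notation and maintains the orientation. Section 4 distributes the edges. Section 5 colours the main edges and links, and Section 6 covers the reserve. Section 7 proves Theorems 1.4 and 1.2.

## 3 Preliminaries & Notation

Logarithms are to base 2, and $n$ is sufficiently large. The adversary may see the whole state of the algorithm, but not its future random bits. We store everything in balanced search trees. The resulting logarithmic factors are absorbed by $K^{O(1)}$, as is the cost of drawing random values.

In Theorem 1.2 we may assume $k\le 2n$, since otherwise we replace $k$ by $2n$. For small degrees we use the following result.

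**Theorem 3.1 ([BD23]; see also [Chr23]).** *Given a proper partial $(k+1)$-edge-colouring of an $n$-vertex graph of maximum degree at most $k$, and an uncoloured edge $e$, a Las Vegas algorithm can colour $e$ in expected time $\operatorname{poly}(k,\log n)$. It may recolour other edges, but it uncolours none.*

This proves Theorem 1.2 when $k<K^{40}$. So assume $K^{40}\le k\le2n$. Then $\varepsilon\ge 1/n$, and therefore $K\ge(\varepsilon^{-1}\log n)^{50}$. We also have $5^r\le K$. Throughout, we put
$$D=K^{15},\qquad h=K^9,\qquad B=K^{36},\qquad \beta=K^{-7},\qquad \eta=K^{-3},\qquad \delta=K^{-1/3}.$$

The next lemma is standard (compare [SW20, CCH+24]).

**Lemma 3.2.** *Under the hypotheses of Theorem 1.2, we can deterministically maintain an orientation that makes $G$ a $(k,\varepsilon/2)$-graph. The amortised time and the amortised number of reorientations are $O(\varepsilon^{-4}\log^2n)$.*

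*Proof.* Let $\sigma=\varepsilon^2k/(400\log n)$. Each vertex stores an estimate of its in-degree. When the estimate is off by $\sigma/4$, the vertex refreshes it and queues all its edges for inspection. New edges are oriented arbitrarily and queued too. An inspected edge $u\to v$ is reversed if the estimate at $v$ is at least $\sigma$ larger than the estimate at $u$.

A reversal lowers the sum of the squared in-degrees by $\Omega(\sigma)$, while an insertion raises it by $O(k)$. So there are $O(k/\sigma)$ reversals per update. Each change of an in-degree causes $O(k/\sigma)$ amortised inspections. This gives the stated bounds.

When the queue is empty, the in-degree of the head of any edge exceeds that of its tail by at most $2\sigma$. Suppose the largest in-degree $M$ is more than $(1-\varepsilon/2)k/2$. Let $S_i$ be the set of vertices of in-degree at least $M-2i\sigma$. Every edge entering a vertex of $S_i$ has both ends in $S_{i+1}$. So, as long as $2i\sigma\le\varepsilon k/8$,
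$$(1-3\varepsilon/4)\tfrac k2|S_i|\le |E(G[S_{i+1}])|\le(1-\varepsilon)\tfrac k2|S_{i+1}|.$$
The sets thus grow by a factor $1+\varepsilon/4$ for at least $25\varepsilon^{-1}\log n$ steps. This would need more than $n$ vertices. ∎

A reorientation is passed on as a deletion followed by an insertion. All the changes caused by one update of $G$ form one *batch*. Conditions on an input are required to hold only between batches.

## 4 Distributing the edges

In Sections 4–6 we fix $k$, $\gamma$ and a dynamic $(k,\gamma)$-graph as in Theorem 1.4. Define
$$t=\lfloor(1-1/K)k/B\rfloor,\qquad q=tB,\qquad k'=k-q,\qquad d=k/t,\qquad\theta=q/k=B/d .$$
Then $k/K\le k'\le 2k/K$ and $B\le d\le2B$. The $q$ colours are divided into $t$ *blocks* of size $B$. Each block is divided into $B/D=K^{21}$ *groups* of size $D$.

### 4.1 Padding

A vertex becomes *tight* when its degree reaches $3k/4$, and stays tight until its degree falls below $k/2$. We give each tight vertex pendant edges, directed towards new leaves, so that its degree is exactly $k$. All other vertices, including these leaves, are *loose*. They have degree below $3k/4$.

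When a vertex changes status, we replace it by a new vertex and reinsert its edges. Padding costs $O(1)$ amortised edge updates per update, and the padded graph has at most $3n^2$ vertices.

We will make every tight vertex see all $q$ colours.

### 4.2 Blocks

Each new edge chooses a block uniformly at random. For a vertex $v$ and a block $b$, the pair $(v,b)$ is *balanced* if:

* $v$ has $(1\pm\beta)d$ edges in $b$ when it is tight, and at most $(3/4+\beta)d$ when it is loose; and
* at most $((1-\gamma)/2+\beta)d$ of these edges point to $v$.

To *resample* $(v,b)$, we toss a coin with heads probability $1/t$ for each edge at $v$. An edge that gets heads goes to $b$. An edge of $b$ that gets tails goes to a uniformly random other block. The remaining edges stay where they are. The heads are generated by drawing the gaps between them, so we do not have to scan all edges at $v$.

After each batch, while there is an unbalanced pair, we choose one and resample it until it is balanced. Only pairs whose edges changed, and pairs at new tight vertices, need to be checked.

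If $v$ has $m$ edges in $b$ just before a resampling, the *weight* of that resampling is $\max\{1,\lceil m/(2d)\rceil\}$. Let $H_1$ be the total weight. After a resampling, either $v$ has at most $2d$ edges in $b$, or the same pair is resampled again. Hence resampling moves $O(dH_1)$ edges in total.

### 4.3 Slots and jobs

For each vertex $v$ and group $\Gamma$ there is a *slot* $(v,\Gamma)$. Its random attributes are drawn independently of other slots, when first needed.

* It has a uniformly random *side*, left or right.
* It is a *reserve* slot with probability $\eta$, and a *main* slot otherwise.
* A reserve slot is a *port of class $c$* with probability $1/K$ for each $c\in[r]$. These events are mutually exclusive.

An edge entering a block draws a *job* according to the table below. With the remaining probability it gets no job.

| Job | Required slots | Probability |
|---|---|---|
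| main | both main | $\theta(1-\eta)(1-K^{-6}/2)$ |
| link (one job for each end $u$ and class $c$) | main at $u$, port of class $c$ at the other end | $6\theta(1-\eta)K^{-6}$ |
| reserve | both reserve | $\theta K^{-2}$ |

The probabilities sum to at most $\theta(1+2K^{-2})<1$.

The edge also draws a random ordering of the groups in its block and a random index in $[D]$. A group *suits* the edge if the slots at its two ends are as required and lie on opposite sides. The edge is *placed* in the first group that suits it, if there is one. It is then called a main edge, a link or a reserve edge. If it is a reserve edge, its index selects a colour $\alpha$ of the group, and we call it an *$\alpha$-reserve edge*.

We maintain the following local conditions.

**Invariant 4.1.** *For every vertex $v$, block $b$ and group $\Gamma$ of $b$:*

1. *If $(v,\Gamma)$ is main, it has at most $D$ main edges. If moreover $v$ is tight, it has at least $D-h$ main edges, and between $4h$ and $8h$ links to ports of each class.*
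2. *If $(v,\Gamma)$ is a port, it has at most $7D/K^2$ links.*
3. *If $(v,\Gamma)$ is a reserve slot and $\alpha\in\Gamma$, it has at most $(1+\delta)K$ $\alpha$-reserve edges, and at most $((1-\gamma)/2+\delta)K$ of them point to $v$. If moreover $v$ is tight, it has at least $(1-\delta)K$ such edges, and at most $\delta K$ of them lead to ports.*
4. *Among the edges at $v$ in $b$ that are not main edges, at most $((1-\gamma)/2+1/K)k'/t$ point to $v$. If $v$ is loose, there are at most $0.8k'/t$ such edges in total.*

We first balance all pairs as in Section 4.2. Then, while the invariant fails for some pair $(v,b)$, we redraw every variable that this pair depends on. These are the slots in block $b$ of $v$ and of its neighbours in $b$, and the variables of the edges at $v$ in $b$.

Such a resampling has weight 1, and $H_2$ is the number of these resamplings. A redrawn slot is regarded as a new slot, with all its edges reinserted. Degrees in a block are at most $2d=K^{O(1)}$. So a resampling changes $K^{O(1)}$ placements, and each change can be processed and checked in $K^{O(1)}$ time.

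### 4.4 Analysing the local conditions

**Lemma 4.2.** *Fix an assignment of edges to blocks in which $(v,b)$ is balanced. If the variables of Section 4.3 are freshly drawn, Invariant 4.1 fails for $(v,b)$ with probability at most $e^{-K^{1/4}}$.*

*Proof.* We apply Chernoff bounds $K^{O(1)}$ times. Each application fails with probability $e^{-\Omega(K^{1/3})}$.

First expose the slots. Consider a job whose requirements on the slots at $v$ and at the other end have probabilities $p$ and $p'$. A group suits it with probability $pp'/2\ge K^{-6}/2$, independently over the $K^{21}$ groups. So every edge at $v$ has $(1\pm\beta)K^{21}pp'/2$ suitable groups for this job.

Let $F$ be either the set of all edges at $v$ in $b$, or the set of those that point to $v$. Their other ends are distinct vertices. Hence, if $(v,\Gamma)$ meets the requirement of the job, then $\Gamma$ suits $|F|p'/2\pm\beta dp'$ edges of $F$. Likewise, at most $rK^{-4}d$ neighbours of $v$ in $b$ have a port on the opposite side in $\Gamma$.

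Given the slots, the edges act independently. Let $x$ be the probability of the job. By the two estimates above, the expected number of edges of $F$ placed in $\Gamma$ with this job is
$$\big(|F|\pm O(\beta d)\big)\frac{x}{K^{21}p}.$$
Recall that $\theta d=B=K^{21}D$. For $|F|=d$, the leading term is:

* $D-h/2$ for main edges;
* $6h$ for links from a main slot to the ports of one class;
* at most $6D/K^2$ for links at a port;
* $K$ for $\alpha$-reserve edges, after dividing by $D$ for the choice of colour.

The leading term scales linearly with $|F|$. The expected number of $\alpha$-reserve edges leading to ports is $O(r)$. Since $(v,b)$ is balanced, Chernoff bounds now give items 1–3. The smallest margin is in item 3, where we allow a deviation of $\Omega(K^{2/3})$ from a mean of $O(K)$.

Finally, an edge is not a main edge with probability
$$1-\theta(1-\eta)(1-K^{-6}/2)=(k'/k)\big(1+O(K^{-2})\big).$$
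We have $dk'/k=k'/t\ge K^{35}$, so one more Chernoff bound gives item 4. ∎

### 4.5 Analysing the resampling

**Lemma 4.3.** *For any fixed sequence of $T$ batches, $\Pr[H_i\ge s]\le2^Tn^{-10s}$ for $i\in\{1,2\}$.*

*Proof.* Suppose $H_i\ge s$. List the first resamplings of this kind up to total weight $s$, lowering the last weight if necessary. For each one, record its batch, its pair and its weight. There are at most $n^4$ pairs in a batch. So there are at most $2^{T+s}\cdot 2^s\cdot n^{4s}$ possible lists.

Fix a list. Consider the process that performs exactly the listed resamplings at the listed times. Just before each one, it tests whether the pair is in violation and has at least the listed weight. If the real algorithm produces this list, every test in this process succeeds.

Let $i=1$. If the blocks of the edges are independent and uniform, a test with weight $j$ succeeds with probability at most $e^{-K^{1/4}j}$, by a Chernoff bound. The test depends only on which edges at $v$ lie in $b$. Conditioned on this information, the block of each edge after the resampling is uniform, and different edges are independent. This holds both for edges that were in $b$ and for edges that were not. New edges choose their blocks afresh. By induction, the assignment is independent and uniform before every test, even conditioned on the earlier tests.

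Let $i=2$, and condition on all the choices of Section 4.2. Every variable read by a test is redrawn immediately afterwards. So the same induction applies, with Lemma 4.2 bounding each test.

In both cases the list occurs with probability at most $e^{-K^{1/4}s}$. As $K^{1/4}=\omega(\log n)$, a union bound over the lists finishes the proof. ∎

In particular, resampling terminates with probability 1.

## 5 Colouring main edges and links

Fix a group, and identify its colours with $[D]$. Its main slots, main edges and ports, together with the links from tight main slots, form the following structure. Links from loose main slots are never coloured.

**Definition 5.1.** A *linked graph* consists of:

* a simple bipartite graph of *main edges*, of maximum degree at most $D$, whose vertices are tight or loose;
* a set of *ports*, each with a class in $[r]$ and at most $7D/K^2$ links;
* *links*, each joining a tight vertex to a port, no two with the same ends.

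Every tight vertex has at least $D-h$ main edges, and between $4h$ and $8h$ links of each class. The class of a link is that of its port.

A *visible change* is a main edge becoming coloured or uncoloured, or any change in the colour of a link.

**Theorem 5.2.** *Let a linked graph with at most $3n^2$ vertices be updated in batches. We can deterministically maintain a proper partial $D$-colouring of its main edges and links such that:*

1. *every tight vertex sees all $D$ colours;*
2. *every vertex has at most $r$ uncoloured main edges.*

*Each inserted or deleted main edge or link costs $K^{O(1)}$ amortised time and $O(5^r)$ amortised visible changes.*

While a batch is processed, old and new links coexist. We therefore analyse the algorithm with up to $16h$ links of each class at a tight vertex, and up to $g=14D/K^2$ links at a port.

### 5.1 Tokens and moves

A vertex *misses* a colour if none of its main edges has that colour. A *hole* is a pair $(v,\alpha)$ where $v$ is tight and misses $\alpha$. Holes and uncoloured main edges are called *tokens*. Each token has a class in $[r+1]$, subject to two rules.

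* A hole $(v,\alpha)$ of class $c\le r$ is filled by a link of class $c$ at $v$ that has colour $\alpha$. No other links are coloured, and the colours at each port are distinct.
* For each $c\le r$, a vertex meets at most one uncoloured main edge of class $c$.

Tokens of class $r+1$ are unconstrained, and there will be only $O(1)$ of them at any time. Hence a tight vertex has at most $h+r+O(1)\le2h$ holes. If there are no tokens of class $r+1$, both conclusions of Theorem 5.2 hold.

A *triple* $(u,\alpha,\kappa)$ consists of a vertex $u$ that misses $\alpha$ but not $\kappa$. Its *path* is the maximal path of main edges from $u$ that alternates between $\kappa$ and $\alpha$. Let $L=4D^4+1$. We *shift* the triple as follows.

* If the path has at most $L$ edges, we swap the two colours along all of it.
* Otherwise, we choose an $i$ with $2\le i\le L$, uncolour the $i$th edge, and swap the colours on the first $i-1$ edges.

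Afterwards $u$ misses $\kappa$ instead of $\alpha$. In the first case, the only other possible new token is a hole at the far end of the path. In the second case, the other new tokens are the $i$th edge and at most one hole at each of its ends.

A token of class $c\ge2$ can be removed by a *move*.

* **For a hole $(u,\alpha)$:** shift any triple $(u,\alpha,\kappa)$.
* **For an uncoloured edge $wu$:** choose a colour $\kappa$ missing at $w$ and a colour $\alpha$ missing at $u$. If $u$ does not miss $\kappa$, shift $(u,\alpha,\kappa)$. Then give $wu$ the colour $\kappa$.

The second move keeps the colouring proper. Indeed, the path enters the side of $w$ only along edges of colour $\kappa$, so it never reaches $w$. When a hole disappears, its link is uncoloured.

For a tight vertex $v$, call $(v,\kappa)$ *$c$-blocked* if fewer than three uncoloured links of class $c$ lead from $v$ to ports at which $\kappa$ is unused. Call a vertex *$c$-crowded* if it meets an uncoloured main edge of class $c$.

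A move for a token of class $c$ is *legal* if, in the state before the move:

* none of the holes it creates is $(c-1)$-blocked; and
* the main edge it uncolours, if any, has no $(c-1)$-crowded end.

A move creates at most three holes, and filling one of them takes away at most one option from each of the others. So after a legal move we can give all the new tokens class $c-1$, and we do so. The algorithm performs legal moves until none is left.

### 5.2 Analysing a state with no legal move

**Lemma 5.3.** *If there is no legal move, no token has class $r+1$.*

*Proof.* Let $a_c$ be the number of holes of class $c$, and let $b_c$ be the number of uncoloured main edges of class $c$. Put $N_c=a_c+b_c/D^2$. Fix $2\le c\le r+1$. We show that $N_c\le N_{c-1}/K$. Below, "blocked" and "crowded" refer to class $c-1$.

Suppose $(v,\kappa)$ is blocked. At least $4h-2h=2h$ links of class $c-1$ at $v$ are uncoloured. So at least $h$ ports of that class linked to $v$ already use $\kappa$. Each use of a colour at such a port fills a hole of class $c-1$, and a port has at most $g$ links. This has two consequences:

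* there are at most $ga_{c-1}/h$ blocked pairs in total;
* at any one vertex, at most $16hg/h=16g$ colours are blocked.

Call a triple *stuck* if every way of shifting it creates a blocked hole away from its first vertex, or uncolours an edge with a crowded end. We count the stuck triples.

*Paths with at most $L$ edges.* Such a path ends at a tight vertex $z$, where the shift creates a blocked hole. The triple is determined by this blocked pair together with the colour of the path that $z$ misses before the shift. As $z$ has at most $2h$ holes, there are at most $2ga_{c-1}$ such triples.

*Longer paths.* Mark every vertex that is crowded or belongs to a blocked pair. At most $ga_{c-1}+2b_{c-1}\le2D^2N_{c-1}$ vertices are marked. On the path of a stuck triple, each of the edges in positions $2,\dots,L$ has a marked end. So the path contains at least $(L-1)/2=2D^4$ marked vertices. A vertex lies on the paths of at most $D^2$ triples. Hence there are at most $N_{c-1}$ such triples.

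In total, at most $(2g+1)N_{c-1}$ triples are stuck.

Now let $(u,\alpha)$ be a hole of class $c$. At least $D-2h-16g\ge D/2$ colours $\kappa$ appear on main edges at $u$ and have $(u,\kappa)$ not blocked. There is no legal move, so all these triples $(u,\alpha,\kappa)$ are stuck. Different holes give different triples. Therefore
$$a_c\le 2(2g+1)N_{c-1}/D.$$

An uncoloured edge of class $c$ also gives a stuck triple, since colouring it directly would be legal. A triple arises in this way from at most $D$ edges. Therefore
$$b_c\le D(2g+1)N_{c-1}.$$

Together these give $N_c\le 3(2g+1)N_{c-1}/D\le N_{c-1}/K$.

There are $O(n^2D)\le n^4$ tokens, and $K^r\ge n^6$. So $N_{r+1}\le n^{-2}<D^{-2}$, which forces $a_{r+1}=b_{r+1}=0$. ∎

### 5.3 Processing a batch

We break a batch into small steps. To keep the degrees of tight vertices in range, we use temporary *dummy* main edges, each ending at its own loose leaf.

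1. Add the new ports, loose vertices and links. Create each new tight vertex together with its links and $D$ dummy edges of distinct colours.
2. Remove the deleted main edges one at a time. Each tight end receives a dummy edge in exchange.
3. At each tight vertex that will remain, add or remove dummy edges one at a time until its number of main edges reaches its final value.
4. Insert the new main edges one at a time. Each tight end gives up a dummy edge in exchange.
5. Remove the deleted vertices, along with their dummy edges and links. Then remove the other deleted links one at a time, and finally the deleted ports.

Except for the dummy edges in item 1, inserted edges start uncoloured. Each step creates $O(1)$ tokens, and they get class $r+1$. After each step we perform legal moves until none is left. By Lemma 5.3, this removes all tokens of class $r+1$.

The degree conditions used in Section 5.2 hold throughout. A new tight vertex brings at least $D-h$ new edges, so the number of steps is linear in the size of the batch.

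### 5.4 Analysing the recourse and the update time

*Proof of Theorem 5.2.* Give a token of class $c$ potential $5^c$. A step adds $O(5^r)$ to the total potential. A move removes a token of some class $c$ and creates at most four tokens of class $c-1$, so it lowers the total by at least 1. Hence there are $O(5^r)$ moves per step, amortised. A move makes $O(1)$ visible changes, however many main edges it recolours.

It remains to find the moves. After a step or a move, call a vertex *touched* if something changed on one of its main edges or links, or at a port linked to it. There are $K^{O(1)}$ touched vertices.

A token can acquire a legal move only if it lies at a touched vertex, or if one of its paths meets a touched vertex within its first $L+1$ edges. We find all such tokens by following every two-coloured path for $L+1$ edges from every touched vertex. We queue these tokens, and we test each queued token by trying all of its moves. This takes $K^{O(1)}$ time per step or move. ∎

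## 6 Completing the colour classes

Fix a colour $\alpha$ in a group $\Gamma$. Let $X$ be the bipartite graph formed by the $\alpha$-reserve edges on the reserve slots of $\Gamma$. A port is *off* if it has a link of colour $\alpha$. We need a matching in $X$ that avoids the ports that are off and covers all other tight vertices.

**Theorem 6.1.** *Suppose Invariant 4.1 holds between batches. Then such a matching can be maintained. Each inserted edge, deleted edge or port switching on or off costs $O(\ell)$ amortised changes to the matching and $K^{O(1)}$ expected amortised time.*

We start with a spectral bound of a kind used by Hayes [Hay06].

**Lemma 6.2.** *The adjacency matrix $A$ of $X$ satisfies $\|A\|\le(\sqrt{1-\gamma^2}+O(\delta))K$.*

*Proof.* Let $s=\sqrt{(1-\gamma)/(1+\gamma)}$, so that $1/2\le s\le1$. For a vector $f$ and an edge $u\to v$, we have $2|f_uf_v|\le sf_u^2+f_v^2/s$. Summing over the edges gives
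$$|f^{\mathsf T}Af|\le\sum_v f_v^2\Big(s\deg(v)+(1/s-s)\deg^{\rm in}(v)\Big).$$
By item 3 of Invariant 4.1, the bracket is at most $\big(s+(1/s-s)(1-\gamma)/2+O(\delta)\big)K$. This equals $(\sqrt{1-\gamma^2}+O(\delta))K$. ∎

*Proof of Theorem 6.1.* After a batch, we discard the matching edges that were deleted or that meet a port that is now off. Each change leaves $O(1)$ tight vertices that need covering, and we treat them one at a time.

Let $x_0$ be such a vertex. We run the following walk from $x_0$ for at most $\ell$ steps. At a tight vertex $x$, choose a uniformly random neighbour $y$ in $X$.

* If $y$ is off, the walk fails.
* If $y$ is unmatched, or is matched to a loose vertex, the walk succeeds.
* Otherwise, the walk moves to the tight vertex matched to $y$.

Suppose the walk succeeds. Since $X$ is bipartite, erasing its loops leaves a simple alternating path from $x_0$ of length $O(\ell)$. Exchanging the matching along this path covers $x_0$ and uncovers no tight vertex.

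Each step fails with probability at most $2\delta$. So the walk fails with probability at most $2\delta\ell\le1/4$.

Let $W$ be the matrix of transition probabilities for the third case, and let $\Pi$ be the adjacency matrix of the current matching. Entrywise, $0\le W\le A\Pi/((1-\delta)K)$. We have $\|\Pi\|\le1$ and $\delta=o(\gamma^2)$. Lemma 6.2 therefore gives
$$\|W\|\le1-\gamma^2/4\le 1-\varepsilon^2/64.$$
The probability that the walk is still running after $\ell$ steps is at most $\sqrt{3n^2}\,\|W\|^\ell\le1/4$.

Thus each attempt succeeds with probability at least $1/2$, whatever happened earlier. We repeat until an attempt succeeds, and only that attempt changes the matching. ∎

## 7 Putting it all together

### 7.1 One round

*Proof of Theorem 1.4.* For each batch, we do the following in order.

1. Update the padding, and restore balance and Invariant 4.1 as in Section 4.
2. Update the colouring of every affected group by Theorem 5.2.
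3. Update the matching of every affected colour $\alpha$ by Theorem 6.1, and give its edges the colour $\alpha$.

**Correctness.** Each edge has at most one job, so it gets at most one colour. Fix a vertex $v$ and a colour $\alpha$ in a group $\Gamma$.

If $(v,\Gamma)$ is main, Theorem 5.2 gives $v$ at most one edge of colour $\alpha$, and exactly one if $v$ is tight. If $(v,\Gamma)$ is a reserve slot, it can receive $\alpha$ from one link or from one matching edge, but not from both. If $v$ is tight, it does receive $\alpha$ from one of them. So the colouring is proper, and every tight vertex sees all $q=k-k'$ colours.

A tight vertex therefore has exactly $k'$ uncoloured edges in the padded graph.

Any vertex has at most $r$ uncoloured main edges in each group, and so at most $rq/D\le k'/K$ in total. We add to this the bounds in item 4 of Invariant 4.1, summed over the $t$ blocks. A loose vertex has at most $0.8k'+k'/K\le k'$ uncoloured edges. Every vertex has at most $((1-\gamma)/2+2/K)k'$ uncoloured edges pointing to it. After the pendant edges are discarded, the uncoloured edges form a $(k',\gamma-4/K)$-graph.

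**Recourse and time.** Section 4 inserts, deletes or changes the placement of $Y=O(N)+K^{O(1)}H$ edges. Theorem 5.2 then makes $O(5^rY)$ visible changes, each of which switches $O(1)$ ports on or off. Theorem 6.1 then changes $O(5^r\ell Y)$ matching edges.

These account for all the updates to the graph of uncoloured edges. Each of these changes costs $K^{O(1)}$ expected amortised time, and $5^r\ell=K^{O(1)}$. The tail bound on $H_1$ and $H_2$ is Lemma 4.3. ∎

### 7.2 The final algorithm

*Proof of Theorem 1.2.* By Lemma 3.2, we maintain $G$ as a $(k_0,\gamma_0)$-graph $G_0$, where $k_0=k$ and $\gamma_0=\varepsilon/2$.

While $k_j\ge K^{40}$, we apply Theorem 1.4 to $G_j$, with its own palette and its own random bits. Its uncoloured edges form a $(k_{j+1},\gamma_{j+1})$-graph $G_{j+1}$. There are $J=O(\log n/\log K)$ rounds, so $\gamma_j\ge\varepsilon/2-4J/K\ge\varepsilon/4$ throughout.

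We colour $G_J$ with $k_J+1$ further colours, using Theorem 3.1 for each insertion and processing deletions first. The total number of colours is
$$\sum_{j<J}(k_j-k_{j+1})+k_J+1=k+1 .$$
The colouring is proper after every update, whatever the random choices.

**Adaptivity.** Fix a round $j$ and $i\in\{1,2\}$. For a fixed sequence of $T$ updates to $G$, round $j$ receives $T$ batches. These batches are determined by the sequence and by the random bits of earlier rounds. Conditioning on those bits, Theorem 1.4 gives $\Pr[H_i\ge s]\le2^Tn^{-10s}$.

There are at most $n^{2T}$ update sequences of length $T$. So for $s\ge T$, the probability that *any* valid sequence has $H_i\ge s$ is at most $n^{3T-10s}\le n^{-7s}$. An adaptive execution coincides with the execution on the sequence that it realises, using the same random bits. Hence every round has $\mathbb E[H]=O(T)$ against an adaptive adversary.

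**Update time.** Let $N_j$ be the number of updates to $G_j$, and let $R=O(5^r\ell)$ be the factor from Theorem 1.4. Then $N_0\le K^{O(1)}T$ and
$$\mathbb E[N_{j+1}]\le R\big(\mathbb E[N_j]+K^{O(1)}T\big).$$
The resampling term is added in each round and does not compound, so $\mathbb E[N_j]\le K^{O(1)}R^jT$.

Each update to any $G_j$ costs $K^{O(1)}$ expected amortised time. This includes $G_J$, since $k_J<K^{40}$. The expected amortised update time is therefore $K^{O(1)}R^J$. Its logarithm is
$$O\Big(\log K+\frac{\log^2n}{\log^2K}+\frac{\log n\cdot\log(\varepsilon^{-1}\log n)}{\log K}\Big)=O\Big(\log^{2/3}n+\sqrt{\log n\cdot\log(1/\varepsilon)}\Big).\qquad∎$$
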